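\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{unThm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Hh}{\mathbb{H}^2}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\XR}{\Xi^{\mathrm{RSp}}_{\mathrm{cl}}}
\newcommand{\XO}{\Xi^{\mathrm{O}}}
\newcommand{\Trees}{\mathcal{T}^{o}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\sgn}{sgn}

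\title[A semialgebraic comparison of two compactifications]{A semialgebraic comparison of the real spectrum and oriented Gromov equivariant compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xi$ be the $\PSL(\Rr)$-character variety of a finitely generated group. Jaeck proved that the real spectrum compactification of $\Xi$ maps continuously onto Wolff's oriented Gromov equivariant compactification, each boundary point being sent to the oriented $\Rr$-tree of its non-Archimedean representation. We give a short proof of this theorem. An open first-order condition on a representation guarantees that it approximates a given finite configuration in the tree, and such a condition defines a neighborhood in the real spectrum. The proof uses no asymptotic cones, ultralimits or Robinson fields.
\end{abstract}

\maketitle
\tableofcontents

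\section{Introduction}

Let $\Gamma$ be a finitely generated group and $\Xi=\Xi(\Gamma,\PSL(\Rr))$ its character variety, the space of conjugacy classes of reductive representations $\Gamma\to\PSL(\Rr)$. We consider two ways of recording how such representations degenerate. The real spectrum compactification $\XR$ adds classes $[\phi,\Ff]$ of representations $\phi\colon\Gamma\to\PSL(\Ff)$ over non-Archimedean real closed fields. The oriented Gromov equivariant compactification $\XO$ adds actions on oriented $\Rr$-trees. A pair $(\phi,\Ff)$ has an associated minimal oriented $\Rr$-tree $(T_\phi,\ori_\phi)$, and our purpose is to give a direct proof of the following theorem of Jaeck \cite{Jae24}.

\begin{unThm}[Theorem \ref{thm:main}]
The identity of $\Xi$ extends to a continuous surjection
\[
\beth\colon\XR\longrightarrow\XO,
\]
which is given on the boundary by $\beth[\phi,\Ff]=[\phi,T_\phi,\ori_\phi]$.
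\end{unThm}

\subsection{The oriented Gromov equivariant compactification}

Morgan and Shalen \cite{MS84} interpreted Thurston's boundary of Teichm\"uller space by actions on trees. Bestvina \cite{Bes88} and Paulin \cite{Pau88} obtained these actions as limits of actions on rescaled hyperbolic spaces. In Paulin's topology, an action is close to a given one if it almost reproduces the distances between finitely many translates of finitely many points. Wolff \cite{Wol11} showed that the resulting compactification joins different components of the character variety of a surface group. He separated them by requiring that the orientations of triples be reproduced as well. This gives the space $\XO$.

\subsection{The real spectrum compactification}

Brumfiel compactified Teichm\"uller space by the closed points of its real spectrum, and mapped this compactification onto Thurston's \cite{Bru88a}. He also constructed the tree of a non-Archimedean hyperbolic plane, and identified the directions at a point with the unit circle over the residue field \cite{Bru88b}. Burger, Iozzi, Parreau and Pozzetti developed the theory for general character varieties \cite{BIPP21,BIPP23}. Jaeck \cite{Jae24} oriented Brumfiel's tree by writing the cyclic order of the circle as the sign of a determinant.

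\subsection{Relationship between the compactifications}

The proof in \cite{Jae24} compares both compactifications with asymptotic cones of $\Hh$. It constructs an orientation on these cones and shows that they compute limits in $\XO$. It then realizes boundary points of $\XR$ over Robinson fields, whose trees are asymptotic cones by \cite{BIPP23}, and checks that this identification and the changes of field preserve orientations. A diagonal argument finally gives continuity.

We compare neighborhoods directly. A basic neighborhood $U$ of $[\phi,T_\phi,\ori_\phi]$ is specified by finitely many points of the tree, which we lift, up to a small error, to the hyperboloid $\Hh(\Ff)$. Let $D$ and $L$ be the exponentials of the hyperbolic distance and of the minimal displacement. Both are semialgebraic functions. Rational bounds $a,b$ on a rescaled distance read $L^a<D<L^b$, and the orientation of a triple is the sign of a $3\times3$ determinant, both in the plane and in the tree. The lifts therefore show that $\phi$ satisfies a formula
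\begin{quote}
``there exist $y_1,\dots,y_n\in\Hh$ satisfying the following strict semialgebraic inequalities''.
\end{quote}
This formula defines a neighborhood of $[\phi,\Ff]$ in $\XR$ whose real points belong to $U$. That $\beth$ is well defined, takes its values in $\XO$ and is continuous all follow from this one inclusion.

The device of turning rational bounds on a ratio of logarithms into polynomial inequalities goes back to Brumfiel \cite{Bru88a}. Here it is applied to configurations of points, which are then removed by quantifier elimination. Apart from standard facts on semialgebraic sets and trees, we quote only the results which construct the objects in the theorem: the two compactifications, Brumfiel's tree, and the representations attached to points of $\partial\XR$. All of these are also inputs of \cite{Jae24}, and no result proved in that paper is used.

\subsection{Organization}

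Section \ref{sec:models} sets up the semialgebraic models. Section \ref{sec:oriented} recalls Wolff's compactification. Section \ref{sec:rsp} recalls the real spectrum compactification and constructs the oriented tree of a boundary point. Section \ref{sec:map} proves the theorem.

\section{Semialgebraic models for the hyperbolic plane and the character variety}\label{sec:models}

This section fixes the notation and expresses distances and displacements by semialgebraic functions.

\subsection{Extension and transfer}

All semialgebraic sets and maps are defined over the field $\overline{\Qq}^r$ of real algebraic numbers. For a semialgebraic set $A\subset\Rr^n$ and a real closed field $\Ff$, we denote by $A(\Ff)\subset\Ff^n$ the set defined by the same sign conditions. Semialgebraic maps extend to $\Ff$ through their graphs, and keep their names.

\begin{Thm}[{Tarski--Seidenberg, \cite[Chapter 5]{BCR98}}]\label{thm:TS}
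Let $A\subset\Rr^n$ be defined by a first-order formula in the language of ordered fields with parameters in $\overline{\Qq}^r$. Then $A$ is semialgebraic, and the same formula defines $A(\Ff)$ for every real closed field $\Ff$.
\end{Thm}

In particular, such a formula without free variables holds in $\Ff$ if it holds in $\Rr$. We refer to this as \emph{transfer}.

\subsection{The hyperboloid model}

Let $\Ff$ be real closed. Equip $\Ff^3=\Ff\times\Ff^2$ with the form $\langle(t,w),(t',w')\rangle=tt'-w\cdot w'$, and set
\[
\Hh(\Ff):=\{\,x=(t,w)\mid\langle x,x\rangle=1,\ t>0\,\},\qquad o:=(1,0).
\]
The adjoint representation identifies $\PSL(\Ff)$ with the group of linear maps of determinant one which preserve the form and $\Hh(\Ff)$. This group is transitive on $\Hh(\Ff)$ and preserves the cone $\Cone:=\{(t,w)\neq0\mid t\geq|w|\}$. By the Cauchy--Schwarz inequality, all $a,a'\in\Cone$ satisfy
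\begin{equation}\label{eq:cone}
\langle a,a'\rangle\geq0,\ \text{with equality only if $a,a'$ span the same isotropic line.}
\end{equation}

Write $x\in\Hh(\Ff)$ as $x=t_x(1,u_x)$, so that $t_x=\langle o,x\rangle$ and $|u_x|^2=1-t_x^{-2}$. For three vectors of the plane, put
\[
\Delta(u,u',u''):=\det(u'-u,u''-u')=\det(u,u')+\det(u',u'')+\det(u'',u).
\]
Then
\begin{equation}\label{eq:klein}
\langle x,y\rangle=t_xt_y\,(1-u_x\cdot u_y),\qquad
\det(x,y,z)=t_xt_yt_z\,\Delta(u_x,u_y,u_z).
\end{equation}

The distance of $\Hh=\Hh(\Rr)$ is given by $\cosh d_{\Hh}(x,y)=\langle x,y\rangle$. Its exponential is the semialgebraic function
\[
D(x,y):=\langle x,y\rangle+\sqrt{\langle x,y\rangle^2-1}.
\]

\subsection{Character varieties and displacement}

Fix a nonempty finite generating set $S$ of $\Gamma$. A representation in $\PSL(\Ff)$ is \emph{reductive} if it is completely reducible on $\Ff^3$. This is a first-order condition on the images of the generators. Hence the real reductive representations form a semialgebraic set $\Red\subset\PSL(\Rr)^S$, and $\Red(\Ff)$ consists of the reductive representations over $\Ff$. The \emph{character variety} is the topological quotient $\Xi:=\Red/\PSL(\Rr)$.

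\begin{Thm}[{\cite[Section 7]{RS90}, see also \cite[Section 7]{BIPP23}}]
There is a continuous semialgebraic map $p\colon\Red\to\Rr^\nu$ which induces a homeomorphism from $\Xi$ onto a closed semialgebraic set.
\end{Thm}

The map $p$ evaluates finitely many $\mathrm{SO}(2)$-invariant polynomials at a conjugate of minimal norm. We identify $\Xi$ with $p(\Red)$. For $\rho\in\Red$, the \emph{displacement} and its exponential are
\[
\lg(\rho):=\inf_{x\in\Hh}\max_{s\in S}d_{\Hh}(x,\rho(s)x),\qquad
L(\rho):=\inf_{x\in\Hh}\max_{s\in S}D(x,\rho(s)x).
\]
The following lemma is well known, and we include its short proof.

\begin{Lem}\label{lem:L}
The function $L$ is semialgebraic and continuous.
\end{Lem}

\begin{proof}
The graph of $L$ has a first-order definition. For continuity, put $c_\rho(x):=\max_s\langle x,\rho(s)x\rangle$, so that $\cosh\lg(\rho)=\inf c_\rho$. A geodesic ray from $o$ has the form $x(r)=e^ra_++e^{-r}a_-$ with $a_\pm\in\Cone$. By \eqref{eq:cone}, the function $\langle x(r),\rho(s)x(r)\rangle$ is a combination of $e^{2r}$, $1$ and $e^{-2r}$ with nonnegative coefficients. Thus $c_\rho(x(r))\leq c_\rho(x(r'))+e^{-2r}c_\rho(o)$ for $0\leq r\leq r'$. If $B_r$ is the closed ball of radius $r$ about $o$, we obtain
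\[
0\leq\min_{B_r}c_\rho-\inf c_\rho\leq e^{-2r}c_\rho(o).
\]
So $\rho\mapsto\inf c_\rho$ is a locally uniform limit of continuous functions.
\end{proof}

\section{The oriented Gromov equivariant compactification}\label{sec:oriented}

This section recalls Wolff's construction \cite{Wol11} and computes the orientation which it assigns to a triple in $\Hh$.

\subsection{Cyclic orders and oriented \texorpdfstring{$\Rr$}{R}-trees}

A \emph{cyclic order} on a set $\Omega$ is an alternating function $\omega\colon\Omega^3\to\{-1,0,1\}$ which is nonzero on triples of distinct elements, and for which $\omega(a,b,c)=\omega(a,c,d)=1$ implies $\omega(a,b,d)=1$.

\begin{Ex}\label{ex:circle}
For $u_j=(\cos\theta_j,\sin\theta_j)$ one has
\[
\Delta(u_1,u_2,u_3)=4\sin\tfrac{\theta_2-\theta_1}{2}\,\sin\tfrac{\theta_3-\theta_2}{2}\,\sin\tfrac{\theta_3-\theta_1}{2},
\]
so $\sgn\Delta$ is the counterclockwise cyclic order of the real unit circle. If $\Kk$ is any ordered field, transfer to its real closure shows that $\sgn\Delta$ is a cyclic order on $\Circ(\Kk):=\{u\in\Kk^2\mid u\cdot u=1\}$.
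\end{Ex}

The \emph{directions} at a point $q$ of an $\Rr$-tree $T$ are the components of $T\setminus\{q\}$. They are open, and correspond to the germs of segments issuing from $q$. A \emph{branch point} is a point with at least three directions. An \emph{orientation} of $T$ is a choice of a cyclic order on the directions at each branch point.

\begin{Def}\label{def:trees}
The set $\Trees$ consists of the classes $[\phi,T,\ori]$, up to equivariant orientation preserving isometry, of minimal actions $\phi$ of $\Gamma$ by orientation preserving isometries on oriented $\Rr$-trees such that
\begin{enumerate}
\item $\min_{q\in T}\max_{s\in S}d_T(q,\phi(s)q)=1$;
\item if $\Gamma$ fixes an end of $T$, then $T$ is a line.
\end{enumerate}
\end{Def}

\subsection{The oriented Gromov equivariant topology}

A class $[\rho]\in\Xi$ is regarded as an action on the oriented plane $X=\Hh$ with the rescaled distance
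\[
d_X:=d_{\Hh}/\max(1,\lg(\rho)).
\]
Its hyperbolicity constant is $\delta(X)=\delta_0/\max(1,\lg(\rho))$, where $\delta_0$ is that of $d_{\Hh}$. For a tree $X$ we have $\delta(X)=0$.

In both cases, let $V(r)\subset X^3$ be the set of triples whose three Gromov products $\frac12(d_X(x_i,x_j)+d_X(x_j,x_k)-d_X(x_i,x_k))$ exceed $r$. The \emph{center} of a triple is the unique point minimizing the sum of the distances to its three points. For a triple in $V(6\delta(X))$ it differs from these points \cite[Lemmas 3.10 and 3.12]{Wol11}, and $\ori(x_1,x_2,x_3)\in\{\pm1\}$ is defined as the cyclic order of the germs of segments from the center to $x_1,x_2,x_3$. In a tree, the center is the branch point of the tripod and the Gromov products are the lengths of its legs.

\begin{Lem}\label{lem:plane}
If $X$ is a rescaled hyperbolic plane and $(x_1,x_2,x_3)\in V(6\delta(X))$, then $\ori(x_1,x_2,x_3)=\sgn\det(x_1,x_2,x_3)$.
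\end{Lem}

\begin{proof}
Both sides are $\PSL(\Rr)$-invariant, so we may assume that the center is $o$. The unit vector at $o$ pointing to $x_i$ is $w_i=u_{x_i}/|u_{x_i}|$. Since $o$ is a critical point of the sum of the distances, $w_1+w_2+w_3=0$, and therefore $\det(w_1,w_2)=\det(w_2,w_3)=\det(w_3,w_1)$. Multiplying the $w_i$ by positive numbers thus does not change the sign of $\Delta(w_1,w_2,w_3)$. The claim follows from Example \ref{ex:circle} and \eqref{eq:klein}.
\end{proof}

\begin{Def}\label{def:U}
Let $\tau=[\phi,X,\ori]\in\Xi\cup\Trees$, let $K=(q_1,\dots,q_n)$ be a finite sequence in $X$, let $\varepsilon>0$, and let $Q\subset\Gamma$ be a finite set containing the identity. Then $U_{K,\varepsilon,Q}(\tau)$ is the set of $[\rho,X',\ori']\in\Xi\cup\Trees$ for which there are $y_1,\dots,y_n\in X'$ such that
\begin{enumerate}
\item[(a)] $|\delta(X')-\delta(X)|<\varepsilon$;
\item[(b)] $|d_{X'}(\rho(g)y_i,\rho(h)y_j)-d_X(\phi(g)q_i,\phi(h)q_j)|<\varepsilon$ for all $g,h\in Q$ and all $i,j$;
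\item[(c)] $\ori'(y_i,y_j,y_k)=\ori(q_i,q_j,q_k)$ whenever $(q_i,q_j,q_k)\in V(6\delta(X)+9\varepsilon)$.
\end{enumerate}
\end{Def}

Conditions (a) and (b) place the triples $(y_i,y_j,y_k)$ of (c) in $V(6\delta(X'))$, so their orientation is defined. In \cite{Jae24}, the inequality in (b) is not strict and (a) is not listed. This only enlarges the sets, and we shall only prove inclusions into them.

\begin{Thm}[{\cite[Section 3.2, in particular Proposition 3.20 and Theorem 3.23]{Wol11}}]\label{thm:wolff}
There is a topology on $\Xi\cup\Trees$ in which the sets $U_{K,\varepsilon,Q}(\tau)$ form a basis of neighborhoods of each point $\tau$. It induces the usual topology on $\Xi$, and the closure $\XO$ of $\Xi$ is compact and Hausdorff.
\end{Thm}

\section{The real spectrum compactification}\label{sec:rsp}

This section recalls the space $\XR$ and attaches an element of $\Trees$ to each representative of a boundary point.

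\subsection{The real spectrum of the character variety}

Consider the pairs $(\xi,\Ff)$ with $\Ff$ real closed and $\xi\in\Xi(\Ff)$. Identify two pairs when every polynomial $f\in\overline{\Qq}^r[X_1,\dots,X_\nu]$ has the same sign at both. The quotient, with the topology generated by the sets $\{f>0\}$, is the \emph{real spectrum} of $\Xi$, and $\XR$ is its subspace of closed points.

\begin{Thm}[{\cite[Proposition 7.1.25 and Theorem 7.2.3]{BCR98}, \cite[Section 2]{BIPP23}}]\label{thm:rsp}
The space $\XR$ is compact and Hausdorff, and $\xi\mapsto[\xi,\Rr]$ embeds $\Xi$ in it as a dense open subset. If $A$ is an open semialgebraic subset of $\Xi$, then
\[
\widetilde A:=\{\,[\xi,\Ff]\in\XR\mid\xi\in A(\Ff)\,\}
\]
is open in $\XR$, and $\widetilde A\cap\Xi=A$.
\end{Thm}

We write $\partial\XR:=\XR\setminus\Xi$, and $[\phi,\Ff]:=[p(\phi),\Ff]$ for $\phi\in\Red(\Ff)$.

\subsection{The oriented tree of a non-Archimedean plane}

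Let $\Ff$ be a non-Archimedean real closed field with a \emph{big element} $\beta>1$, which means that the powers of $\beta$ are unbounded in $\Ff$. Put
\[
v(t):=\inf\{\,r\in\Qq\mid |t|\leq\beta^r\,\}\in\Rr\cup\{-\infty\}.
\]
Then $-v$ is an order compatible valuation \cite[Section 5]{Bru88a}. Explicitly, $v$ is a homomorphism from $\Ff^\times$ onto a dense subgroup $\Lambda\subset\Rr$, it vanishes on $\Qq^\times$, and it is nondecreasing on $\Ff_{\geq0}$. In particular $v(t+t')=\max(v(t),v(t'))$ for $t,t'\geq0$. A change of $\beta$ multiplies $v$ by a positive constant. The residue field $\Kk:=\{v\leq0\}/\{v<0\}$ is ordered, and an element $t$ whose residue $\bar t$ is nonzero has the sign of $\bar t$.

\begin{Thm}[{\cite[Theorem 28]{Bru88b}}]
The function $v(D(x,y))=v(\langle x,y\rangle)$ is a pseudo-distance on $\Hh(\Ff)$ whose metric quotient is a $\Lambda$-tree.
\end{Thm}

Completing each segment gives an $\Rr$-tree $(T_\Ff,d)$ on which $\PSL(\Ff)$ acts by isometries \cite[Chapter 2, Theorem 4.7]{Chi01}. The natural equivariant map $\pi\colon\Hh(\Ff)\to T_\Ff$ satisfies $d(\pi x,\pi y)=v(D(x,y))$. Its image is dense and contains all branch points. The formula of Lemma \ref{lem:plane} orients this tree.

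\begin{Lem}\label{lem:tree}
There is a unique orientation of $T_\Ff$ such that
\[
\ori(\pi x,\pi y,\pi z)=\sgn\det(x,y,z)
\]
for all $x,y,z\in\Hh(\Ff)$ with $(\pi x,\pi y,\pi z)\in V(0)$. It is $\PSL(\Ff)$-invariant.
\end{Lem}

\begin{proof}
Every direction meets the image of $\pi$, so the formula implies uniqueness and invariance. We must show that it defines a cyclic order on the directions at each branch point. By transitivity, we may take this point to be $\pi o$.

If $\pi x\neq\pi o$, then $v(t_x)>0$. As $|u_x|^2=1-t_x^{-2}$, the vector $u_x$ has a residue $\bar u_x\in\Circ(\Kk)$. For two such points, \eqref{eq:klein} gives
\[
d(\pi x,\pi y)-d(\pi x,\pi o)-d(\pi o,\pi y)=v(1-u_x\cdot u_y).
\]
The left side vanishes exactly when $\pi x$ and $\pi y$ lie in different directions at $\pi o$. The right side vanishes exactly when the residue $1-\bar u_x\cdot\bar u_y=\frac12|\bar u_x-\bar u_y|^2$ is nonzero. Hence $x\mapsto\bar u_x$ induces an injection from the set of directions into $\Circ(\Kk)$, and we pull back the cyclic order of Example \ref{ex:circle}. For three distinct directions $\Delta(\bar u_x,\bar u_y,\bar u_z)$ is nonzero. It therefore has the sign of $\Delta(u_x,u_y,u_z)$, which by \eqref{eq:klein} is the sign of $\det(x,y,z)$.
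\end{proof}

\begin{Rem}
This is the oriented tree of \cite{Jae24}, which is described there in the Poincar\'e disc. Under the identification $z\mapsto(1+|z|^2,2z)/(1-|z|^2)$ of the disc with $\Hh(\Ff)$, the pseudo-distance used there becomes $v(\frac12(1+\langle x,y\rangle))=v(\langle x,y\rangle)$. The proof above labels the germ of the radius through $w\in\Circ(\Ff)$ by $\bar w\in\Circ(\Kk)$. This is Brumfiel's labelling \cite[Corollary 40]{Bru88b}, and Jaeck orders the labels by $\sgn\Delta$.
\end{Rem}

\subsection{Oriented \texorpdfstring{$\Rr$}{R}-trees associated to boundary points}

Given $\phi\in\Red(\Ff)$, the field $\Ff$ is \emph{$\phi$-minimal} if no conjugate of $\phi$ is defined over a proper real closed subfield.

\begin{Thm}[{\cite[Subsection 2.1]{BIPP21}, \cite[Theorems 1.1 and 1.2]{BIPP23}}]\label{thm:boundary}
Every $\alpha\in\partial\XR$ is of the form $[\phi,\Ff]$, where $\phi\in\Red(\Ff)$ and $\Ff$ is $\phi$-minimal. For any such pair, $\Ff$ is non-Archimedean and has a big element, and $\phi(\Gamma)$ has no global fixed point in $\pi(\Hh(\Ff))$.
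\end{Thm}

We call such a pair a \emph{representative} of $\alpha$. By transfer, $\max_sD(x,\phi(s)x)$ is at least $L(\phi)$ for every $x\in\Hh(\Ff)$, and at most $2L(\phi)$ for some $x$. Since $\pi$ has dense image,
\begin{equation}\label{eq:min}
\min_{q\in T_\Ff}\max_{s\in S}d(q,\phi(s)q)=v(L(\phi)),
\end{equation}
and the minimum is attained in the image of $\pi$. It is positive by Theorem \ref{thm:boundary}, so $L(\phi)$ is a big element. From now on we take $\beta=L(\phi)$, that is, we scale the tree so that
\[
v(L(\phi))=1.
\]
As $\Gamma$ is finitely generated and has no global fixed point in $T_\Ff$, there is a smallest nonempty invariant subtree $T_\phi\subset T_\Ff$, the union of the translation axes \cite[Proposition 2.4]{Pau89}. Let $\ori_\phi$ be the restriction to $T_\phi$ of the orientation of Lemma \ref{lem:tree}.

\begin{Lem}\label{lem:inT}
The class $[\phi,T_\phi,\ori_\phi]$ belongs to $\Trees$.
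\end{Lem}

\begin{proof}
We check the two conditions of Definition \ref{def:trees}.

(1) The displacement $d(q,\phi(s)q)$ is an increasing function of the distance from $q$ to the axis or fixed subtree $A_s$ of $\phi(s)$, and $A_s$ meets every nonempty invariant subtree \cite[Section 1]{CM87}. Choose a compact subtree of $T_\phi$ meeting $A_s$ for all $s\in S$. Projection onto it does not increase the distance to any $A_s$, so the minimum \eqref{eq:min} is attained in $T_\phi$.

(2) Suppose that $\Gamma$ fixes an end of $T_\phi$. Then $\max_sd(q,\phi(s)q)$ is bounded along a ray. By transfer, the minimum
\[
m:=\min_{u\in\Ff^2,\ |u|\leq1}\ \sum_{s\in S}\big\langle(1,u),\phi(s)(1,u)\big\rangle
\]
exists, and $m\geq0$ by \eqref{eq:cone}. Every $x\in\Hh(\Ff)$ satisfies $\sum_s\langle x,\phi(s)x\rangle\geq mt_x^2$. If $m$ were positive, applying $v$ would give
\[
\max_{s\in S}d(q,\phi(s)q)\geq2d(\pi o,q)+v(m)
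\]
on the image of $\pi$, hence on all of $T_\Ff$. This contradicts the bound along the ray.

So $m=0$, and by \eqref{eq:cone} the group $\phi(\Gamma)$ preserves an isotropic line $\ell$. Since $\phi$ is reductive, $\ell$ has an invariant complement $\ell'$ in $\ell^\perp$. The form is negative definite on $\ell'$, so $(\ell')^\perp$ is an invariant plane of signature $(1,1)$. It meets $\Hh(\Ff)$ in a curve $x(t)=ta_++t^{-1}a_-$, $t\in\Ff_{>0}$, where $a_\pm$ are isotropic and $\langle a_+,a_-\rangle=\frac12$. We have
\[
d(\pi x(t),\pi x(t'))=v(t/t'+t'/t)=|v(t)-v(t')|.
\]
The image of this curve thus spans an invariant line in $T_\Ff$. This line contains $T_\phi$, which contains an axis, so it equals $T_\phi$.
\end{proof}

\section{The continuous surjection}\label{sec:map}

This section shows that real representations close to $[\phi,\Ff]$ in the real spectrum are close to its oriented tree, and deduces the theorem.

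\begin{Prop}\label{prop:key}
Let $(\phi,\Ff)$ be a representative of $\alpha\in\partial\XR$, and let $U$ be a neighborhood of $\tau=[\phi,T_\phi,\ori_\phi]$ in $\Xi\cup\Trees$. Then $\alpha$ has an open neighborhood $N\subset\XR$ such that $N\cap\Xi\subset U$.
\end{Prop}

\begin{proof}
We may assume that $U=U_{K,\varepsilon,Q}(\tau)$ with $K=(q_1,\dots,q_n)$. Choose $x_i\in\Hh(\Ff)$ with $d(\pi x_i,q_i)<\varepsilon/2$. For each $I=(g,h,i,j)\in Q^2\times\{1,\dots,n\}^2$, put $d_I:=d(\phi(g)q_i,\phi(h)q_j)$. By the triangle inequality, there are rational numbers $a_I,b_I$ with
\begin{equation}\label{eq:rationals}
d_I-\varepsilon<a_I<v\big(D(\phi(g)x_i,\phi(h)x_j)\big)<b_I<d_I+\varepsilon.
\end{equation}
Fix an integer $M$ with $\log M>\max(1,\delta_0/\varepsilon)$. Let $W$ be the set of $\rho\in\Red$ for which there exist $y_1,\dots,y_n\in\Hh$ such that
\begin{enumerate}
\item[(A)] $L(\rho)>M$;
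\item[(B)] $L(\rho)^{a_I}<D(\rho(g)y_i,\rho(h)y_j)<L(\rho)^{b_I}$ for every $I=(g,h,i,j)$;
\item[(C)] $\ori_\phi(q_i,q_j,q_k)\cdot\det(y_i,y_j,y_k)>0$ whenever $(q_i,q_j,q_k)\in V(9\varepsilon)$.
\end{enumerate}
The tree enters these finitely many conditions only through fixed rational exponents and signs. By Theorem \ref{thm:TS} and Lemma \ref{lem:L}, the set $W$ is semialgebraic, and the same conditions define $W(\Ff)$. For fixed $y_1,\dots,y_n$ they are strict inequalities between continuous functions of $\rho$, so $W$ is open in $\Red$. It is also invariant under conjugation. Hence $p(W)$ is an open semialgebraic subset of $\Xi$. By Theorem \ref{thm:rsp}, the set $N:=\widetilde{p(W)}$ is open and $N\cap\Xi=p(W)$.

To see that $\alpha\in N$, we check that $\phi\in W(\Ff)$, with $y_i=x_i$. Since $v$ is nondecreasing and $v(L(\phi))=1$, condition (A) follows from $v(M)=0$ and (B) follows from \eqref{eq:rationals}. If $(q_i,q_j,q_k)\in V(9\varepsilon)$, the legs of this tripod are longer than $9\varepsilon$. So $\pi x_i,\pi x_j,\pi x_k$ lie in the same directions at its center as $q_i,q_j,q_k$ respectively, and Lemma \ref{lem:tree} gives (C).

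To see that $p(W)\subset U$, let $\rho\in W$ and compare with Definition \ref{def:U}. By (A), the distance of $\Hh$ is divided by $\lg(\rho)=\log L(\rho)$, and $\delta_0/\lg(\rho)<\varepsilon$. This is (a). Taking logarithms in (B) gives
\[
a_I<\frac{d_{\Hh}(\rho(g)y_i,\rho(h)y_j)}{\lg(\rho)}<b_I,
\]
which implies (b) by \eqref{eq:rationals}. Finally, (C) implies (c) by Lemma \ref{lem:plane}.
\end{proof}

What remains is the classical argument of extension by continuity \cite[Chapter I, \S8.5]{Bou66}, followed by the density argument for surjectivity which is also used in \cite{Jae24}.

\begin{Thm}\label{thm:main}
Let $\Gamma$ be a finitely generated group. Set $\beth(\alpha):=\alpha$ for $\alpha\in\Xi$, and
\[
\beth(\alpha):=[\phi,T_\phi,\ori_\phi]
\]
for $\alpha\in\partial\XR$ with representative $(\phi,\Ff)$. Then $\beth(\alpha)$ does not depend on the representative, and $\beth$ is a continuous surjection from $\XR$ onto $\XO$.
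\end{Thm}

\begin{proof}
Let $\alpha\in\XR$. As $\Xi$ is dense, the sets $N\cap\Xi$, with $N$ a neighborhood of $\alpha$, form a filter base. In $\Xi\cup\Trees$ it converges to the proposed value $\beth(\alpha)$. For $\alpha\in\Xi$, this holds because both spaces induce the usual topology on $\Xi$. For a boundary point and any of its representatives, it is Proposition \ref{prop:key}. Consequently
\begin{equation}\label{eq:closure}
\beth(\alpha)\in\overline{N\cap\Xi}\subset\XO\qquad\text{for every neighborhood $N$ of $\alpha$,}
\end{equation}
where the closure is taken in $\Xi\cup\Trees$. Limits in the Hausdorff space $\XO$ are unique, so $\beth(\alpha)$ is independent of the representative.

Let $Z$ be a closed neighborhood of $\beth(\alpha)$ in $\XO$. By the convergence above, $\alpha$ has an open neighborhood $N$ with $N\cap\Xi\subset Z$. Applying \eqref{eq:closure} at every point of $N$ gives $\beth(N)\subset\overline{N\cap\Xi}\subset Z$. In a compact Hausdorff space, the closed neighborhoods of a point form a basis of neighborhoods. Hence $\beth$ is continuous.

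The image of $\beth$ is compact, hence closed in $\XO$, and it contains the dense subset $\Xi$. So $\beth$ is surjective.
\end{proof}

\end{document}
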